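\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\title{Convex Cores for Relatively Quasiconvex Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\diam}{diam}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gps}{\widehat \Gamma (\mc G, \mb P, S)}

\begin{document}

\begin{abstract}
Mart\'inez-Pedroza and Wise showed that a subgroup of a relatively hyperbolic group is relatively quasiconvex exactly when it acts cocompactly on a quasi-isometrically embedded subgraph of a fine hyperbolic graph. We show that the subgraph can be taken to be convex, in a single coned-off Cayley graph that serves all subgroups at once. In particular, every hyperbolic group has a Cayley graph in which each quasiconvex subgroup has a cocompact convex core. The construction may replace the peripheral subgroups by conjugates, and we prove that this cannot be avoided.
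\end{abstract}

\maketitle

\section{Introduction}

Mart\'inez-Pedroza and Wise~\cite{MW} described relative quasiconvexity in terms of cocompact subgraphs of Bowditch's fine hyperbolic graphs~\cite{Bow}. They proved that their condition does not depend on the graph, and that for countable groups it agrees with the definitions of Osin and Hruska~\cite{Os06,Hru}. Relative quasiconvexity has since been developed for arbitrary groups with infinite peripheral families by Matsuda, Oguni and Yamagata~\cite{MOY}, for generalized fine graphs by Einstein, Groves and Ng~\cite{EGN}, and for hyperbolically embedded subgroups by Wan~\cite{Wan}. The conditions in these works ask for convexity only up to a bounded error.

Cores that are exactly convex have been constructed when the group acts on a nonpositively curved complex. This was done by Haglund~\cite{Hag} and Sageev--Wise~\cite{SW} for CAT(0) cube complexes, by Haglund--\'Swi\k{a}tkowski~\cite{HS} for $7$-systolic complexes, and by Osajda~\cite[Thm~7.16]{Osa} for a class of weakly systolic complexes. Such an action is a real restriction. Infinite groups with property~(T) are not cubulated, and a recent preprint~\cite{OAI} announces a hyperbolic group with no geometric CAT(0) action at all. In this paper we construct convex cores for every relatively hyperbolic group. The group need not be countable.

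\begin{defn}[Relatively Hyperbolic Group~\cite{Bow,MW}]
A graph is \emph{fine} if for every $n$ each edge lies on finitely many circuits (embedded cycles) of length $n$. Let $\mb P$ be a finite collection of infinite subgroups of $\mc G$. A \emph{$(\mc G,\mb P)$-graph} is a connected fine hyperbolic graph with a cocompact $\mc G$-action such that edge stabilizers are finite and $\mb P$ contains exactly one representative of each conjugacy class of infinite vertex stabilizers. If there is such a graph, $\mc G$ is \emph{hyperbolic relative to} $\mb P$.
\end{defn}

\begin{defn}[Core~\cite{MW}]
A \emph{core} for $\mc H<\mc G$ in a $(\mc G,\mb P)$-graph is a nonempty, connected, quasi-isometrically embedded subgraph on which $\mc H$ acts cocompactly. A subgroup that has a core is \emph{relatively quasiconvex}.
\end{defn}

Finite peripheral subgroups, which are permitted in~\cite{MW}, affect neither notion. The basic example of a $(\mc G,\mb P)$-graph is the \emph{coned-off Cayley graph} $\gps$, where $S=S^{-1}$ is a finite \emph{relative generating set}, that is, $S$ and the members of $\mb P$ generate $\mc G$. It is obtained from the Cayley graph of $\mc G$ with respect to $S$ by adding a \emph{cone-vertex} for each coset $g\mc P$ with $\mc P\in\mb P$, and joining it to all elements of that coset.

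\begin{defn}[Convex Hull]
For a set $Y$ of vertices, let $I(Y)$ be the union of all geodesics with both endpoints in $Y$. A subgraph is \emph{convex} if it contains every geodesic joining two of its vertices. The smallest convex subgraph containing $Y$ is denoted by $\hull(Y)$.
\end{defn}

Our main result strengthens the characterization in~\cite[Thm~1.7]{MW} as follows.

\begin{thm}\label{thm:main}
Let $\mc G$ be hyperbolic relative to $\mb P$. After replacing each member of $\mb P$ by a suitable conjugate, there is a finite relative generating set $S$ such that $\gps$ has the following properties.
\begin{enumerate}
\item For every subgroup $\mc H<\mc G$, the following are equivalent:
\begin{enumerate}
\item $\mc H$ is relatively quasiconvex;
\item $\mc H$ acts cocompactly on a nonempty convex subgraph;
\item $\mc H$ acts cocompactly on the convex hull of every finite union of $\mc H$-orbits of vertices.
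\end{enumerate}
\item There is a constant $\kappa$ such that $\hull(Y)$ lies in the $\kappa$-neighborhood of $I(Y)$ for every set $Y$ of vertices.
\end{enumerate}
\end{thm}

The case $\mb P=\emptyset$ appears to be new as well, even if one asks only for a geometric action on some graph.

\begin{cor}
Every hyperbolic group has a finite generating set in whose Cayley graph finite sets have finite convex hulls, and a subgroup is quasiconvex if and only if it acts cocompactly on a nonempty convex subgraph.
\end{cor}

Unlike the existence of a core, the existence of a convex core depends on the graph. So $S$ cannot be arbitrary, even in a free group.

\begin{exmp}
Take the free group $\langle a,b\rangle$ with $S=\{a^{\pm2},a^{\pm3},b^{\pm1}\}$, and the quasiconvex subgroup $\mc H=\langle b,aba^{-1},a^2ba^{-2}\rangle$. Every $b$-edge separates the Cayley graph, so a nonempty connected $\mc H$-invariant subgraph contains $1$, $a$ and $a^2$. The vertices $a^j,a^{j+1}$ are joined by geodesics through $a^{j-2}$ and $a^{j+3}$. Hence a convex such subgraph contains all powers of $a$, and these lie in distinct $\mc H$-orbits.
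\end{exmp}

Conjugating members of $\mb P$ does not change the class of $(\mc G,\mb P)$-graphs or of relatively quasiconvex subgroups, but it does change the coned-off Cayley graphs. When $|\mb P|\le1$ it is not needed in Theorem~\ref{thm:main}, since one can conjugate $S$ instead. Our second result shows that it is needed in general.

\begin{thm}\label{thm:sharp}
There is a finitely generated group $\mc G$, hyperbolic relative to a collection $\mb P$ of four subgroups, with the following property. For every finite relative generating set $S$, some relatively quasiconvex subgroup acts cocompactly on no nonempty convex subgraph of $\gps$.
\end{thm}

\subsection*{Outline:}
Section~\ref{sec:cores} collects facts about cores. In Section~\ref{sec:graph} we build a $(\mc G,\mb P)$-graph with the required convex hulls, by adding long edges whose lengths are given by a strictly convex function. In Section~\ref{sec:cayley} we turn it into a coned-off Cayley graph, by identifying its free orbits of vertices along a small cancellation family of geodesics. This proves Theorem~\ref{thm:main}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

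\section{Cores in Fine Hyperbolic Graphs}\label{sec:cores}

In this section we show that cores can be enlarged in a controlled way, and we record a supply of loxodromic elements. Throughout, $\mc G$ is hyperbolic relative to $\mb P$.

\subsection{Preliminary results}
Deleting loops and merging multiple edges affects none of the notions above, so we take graphs to be simplicial and allow inversions. We write $d$ for the distance, $[x,y]$ for a choice of geodesic, and $N_r(Y)$ for the set of vertices within $r$ of $Y$. A convex subgraph is identified with its vertex set. A set $Y$ is \emph{$\sigma$-quasiconvex} if the vertices of $I(Y)$ lie in $N_\sigma(Y)$. A graph is \emph{$\delta$-hyperbolic}, for an integer $\delta\ge1$, if each vertex on a side of a geodesic triangle is within $\delta$ of a vertex on the other two sides. We use the Morse lemma and its standard consequences freely~\cite[Ch.~III.H]{BH}. A set is \emph{$\mc H$-finite} if it is a finite union of $\mc H$-orbits.

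The following are Theorem~1.4, Proposition~4.3, Lemma~2.9 and Lemma~2.2 of~\cite{MW}. Their proofs do not use countability.

\begin{prop}\label{prop:MW}
\begin{enumerate}
\item A relatively quasiconvex subgroup has a core in every $(\mc G,\mb P)$-graph.
\item Finite relative generating sets $S$ exist, and each $\gps$ is a $(\mc G,\mb P)$-graph.
\item Equivariantly attaching one orbit of arcs to a connected fine graph preserves fineness, provided that all edge stabilizers are finite.
\item The stabilizers of two distinct vertices of a $(\mc G,\mb P)$-graph have finite intersection.
\end{enumerate}
\end{prop}

The \emph{angle} at $v$ between edges $vu$ and $vu'$ is the distance, possibly infinite, from $u$ to $u'$ in the graph with $v$ removed. Angles satisfy the triangle inequality. In a fine graph, only finitely many edges make an angle at most $A<\infty$ with a given edge. The next lemma is a standard part of the theory of angles; see Dahmani~\cite{Dah}.

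\begin{lem}[Small Angles]\label{lem:angle}
In a $\delta$-hyperbolic graph, let $\alpha,\beta$ be geodesics from $v$ to $x,y$. If some geodesic $\gamma$ from $x$ to $y$ avoids $v$, then the angle between $\alpha$ and $\beta$ at $v$ is at most $10\delta$.
\end{lem}
\begin{proof}
Let $a$ be the vertex of $\alpha$ at distance $\min\{|\alpha|,\delta+1\}$ from $v$. A path of length at most $\delta$ avoiding $v$ joins $a$ to a vertex $a'$ of $\beta\cup\gamma$; if $a=x$ we take the trivial path. If $a'\in\beta$, then following $\alpha$, this path and $\beta$ shows that the angle is at most $4\delta$. Define $b\in\beta$ and $b'$ symmetrically. In the remaining case $a',b'\in\gamma$ and $d(a',b')\le4\delta+2$, so passing along $\gamma$ bounds the angle by $8\delta+2$.
\end{proof}

\begin{cor}\label{cor:through}
Let $x\ne v$ be vertices of a $(\mc G,\mb P)$-graph, and let $\mc A$ be an infinite subgroup fixing $v$. For some $g\in\mc A$, every geodesic from $x$ to $gx$ passes through $v$.
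\end{cor}
\begin{proof}
The first edge of $[v,x]$ has an infinite $\mc A$-orbit, so it makes an angle greater than $10\delta$ with one of its translates.
\end{proof}

\subsection{Enlarging cores}

\begin{defn}[Edges Along a Subgraph]
For a subgraph $\mc L$ and an integer $\mu\geq0$, let $E_\mu(\mc L)$ be the set of edges $e$ that lie on a geodesic $\gamma_-e\gamma_+$ with all vertices in $N_\mu(\mc L)$, such that each of $\gamma_-,\gamma_+$ either has length greater than $\mu$ or has its outer endpoint in $\mc L$.
\end{defn}

The following is a variant of the strong fellow travel property of~\cite[Sec.~3]{MW}.

\begin{lem}[Short Circuits]\label{lem:circuit}
Let $\mc L$ be a connected subgraph whose path metric is at most $Ad+A$. Every $e\in E_\mu(\mc L)$ lies in $\mc L$, or lies on a circuit that contains an edge of $\mc L$ and has length bounded in terms of $A$ and $\mu$.
\end{lem}
\begin{proof}
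If $|\gamma_-|\le\mu$, let $J_-=\gamma_-$. Otherwise let $J_-$ consist of the subpath of $\gamma_-$ of length $\mu+1$ adjacent to $e$, together with a path of length at most $\mu$ from its outer endpoint $a_-$ to $\mc L$. Define $J_+$ in the same way. When these vertices are defined, $d(a_\pm,\gamma_\mp)=\mu+2$ and $d(a_-,a_+)=2\mu+3$. Hence $J_-$ and $J_+$ are disjoint.

They meet $\mc L$ in vertices at distance at most $4\mu+3$. So $\mc L$ contains a nontrivial embedded path $\beta$ of bounded length from $J_-$ to $J_+$ that meets them only in its endpoints. If $e$ is not in $\mc L$, then $e$, $\beta$ and embedded paths in $J_\pm$ form the circuit.
\end{proof}

\begin{lem}[Enlarging Cores]\label{lem:enlarge}
Let $\mc H$ be relatively quasiconvex. In any $(\mc G,\mb P)$-graph:
\begin{enumerate}
\item every $\mc H$-finite set of vertices lies in a core for $\mc H$;
\item if $\mc L$ is a core for $\mc H$, then $E_\mu(\mc L)$ is $\mc H$-finite and $I(\mc L)$ is a core;
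\item a convex subgraph with a nonempty $\mc H$-finite vertex set is a core.
\end{enumerate}
\end{lem}
\begin{proof}
A connected $\mc H$-cocompact subgraph containing a core is itself a core, since its vertices are joined to the smaller core by paths of bounded length inside it. For~(1), join a representative of each orbit to a core, and add the $\mc H$-translates of these paths. The first claim of~(2) follows from Lemma~\ref{lem:circuit} and fineness. The second follows because the edges of $I(\mc L)$ lie in $E_\mu(\mc L)$ for large $\mu$, by the Morse lemma. For~(3), put the vertices in a core $\mc L$; the edges then lie in $I(\mc L)$.
\end{proof}

\subsection{Loxodromic elements}

\begin{prop}\label{prop:lox}
One of the following holds.
\begin{enumerate}
\item $\mc G$ is finite or $\mb P=\{\mc G\}$.
\item $\mc G$ is infinite and virtually cyclic, and $\mb P=\emptyset$.
\item $\mc G$ acts non-elementarily on $\gps$ and has a maximal finite normal subgroup. If that subgroup is trivial, then for every $k$ there are loxodromic elements $a_1,\dots,a_k$ such that $\langle a_i\rangle\cap g\langle a_j\rangle g^{-1}\ne1$ only when $i=j$ and $g\in\langle a_i\rangle$.
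\end{enumerate}
\end{prop}
\begin{proof}
\emph{The action on $\gps$ is acylindrical.} Given an integer $r\geq 0$, let $\mu=r+2\delta$. Let $e$ be a middle edge of a geodesic $\mc L=[x,y]$ of length at least $2\mu+3$. If $g$ moves $x$ and $y$ by at most $r$, then $ge\in E_\mu(\mc L)$. So $ge$ equals, or shares a circuit of bounded length with, an edge $e'$ of $\mc L$. The distances from $x$ to $e$ and to $ge$ differ by at most $r$, so $e'$ is boundedly close to $e$. Fineness and cocompactness now bound the number of possible $ge$, and hence of possible $g$, in terms of $r$.

\emph{The three cases.} By~\cite[Thm~1.1]{Os16}, an acylindrical action on a hyperbolic space has bounded orbits, or the group is virtually cyclic and contains a loxodromic element, or the action is non-elementary. Suppose that the graph is bounded. If it had two cone-vertices, Corollary~\ref{cor:through} applied to a pair at maximal distance would give a pair twice as far apart. So there is at most one, and (1) holds. In the second case an infinite vertex stabilizer would have finite index and the orbits would be bounded, so (2) holds.

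In the third case we apply~\cite[Lem~5.5 and~5.6]{Hull} to the Cayley graph for $S\cup\bigcup\mb P$, which is equivariantly quasi-isometric to $\gps$. These lemmas give a maximal finite normal subgroup $\mc F$, and any number of pairwise non-commensurable loxodromic elements $a_i$ whose maximal virtually cyclic overgroups are $\langle a_i\rangle\times\mc F$. That overgroup contains every $g$ conjugating a nontrivial power of $a_i$ to a power of $a_i$~\cite[Cor~6.6]{DGO}, and (3) follows.
\end{proof}

\section{A Graph with Small Hulls}\label{sec:graph}

In this section we prove a version of Theorem~\ref{thm:main} for a graph with several free orbits of vertices. It is stated as Theorem~\ref{thm:graph}.

\begin{defn}[Small Hulls]
A $(\mc G,\mb P)$-graph has \emph{small hulls} if:
\begin{itemize}
\item[(S1)] for each $\sigma$ there is $\sigma'$ such that $\hull(Y)\subset N_{\sigma'}(Y)$ for every $\sigma$-quasiconvex set $Y$;
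\item[(S2)] for each relatively quasiconvex $\mc H$, the convex hull of an $\mc H$-finite set of vertices is $\mc H$-finite.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:graph}
There is a $(\mc G,\mb P)$-graph $\mc K$ with small hulls such that $\mc G$ acts freely on the edges and on the vertices of finite valence, and the neighbors of each vertex $c$ of infinite valence have finite valence and form a single orbit under the stabilizer of $c$.
\end{thm}

\subsection{The construction}
Let $\mc K_0$ be any coned-off Cayley graph, with metric $d_0$ and hyperbolicity constant $\delta$. Put
\[ \theta=10\delta,\qquad T=30\delta,\qquad f(t)=7\,(4T^3t+t^2+T^2). \]
An oriented geodesic of $\mc K_0$ is \emph{tame} if its length is between $1$ and $T$ and its angle at each interior vertex is at most $3\theta$. Single edges are tame. By fineness, each oriented edge begins only finitely many tame geodesics. Joining the endpoints of short geodesics with bounded angles is a familiar relative form of the Rips construction; compare~\cite{MPP}. What matters here is the choice of $f$.

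The graph $\mc K$ is made of the following pieces.
\begin{itemize}
\item The vertices of $\mc K_0$, which we call \emph{hubs}.
\item For each hub $v$ and each edge $e$ of $\mc K_0$ at $v$, a new vertex $(v,e)$, called a \emph{port}, joined to $v$ by an edge. A hub and its ports form a \emph{star}.
\item For each tame geodesic $\tau$ from $x$ to $y$, with first edge $e$ and last edge $e'$, a new \emph{arc} $A_\tau$ of length $f(|\tau|)-2$ from $(x,e)$ to $(y,e')$.
\end{itemize}
Thus $A_\tau$ extends to a path of length $f(|\tau|)$ from $x$ to $y$.

The group $\mc G$ acts freely on the oriented edges of $\mc K_0$, and it has finitely many orbits of tame geodesics. So the action on $\mc K$ is cocompact, and it is free on the edges and on all vertices other than the cone-vertices of $\mc K_0$. The neighbors of a cone-vertex are its ports, and they form one orbit under its stabilizer. On hubs, the metric $d$ of $\mc K$ satisfies $d_0\le d\le f(1)d_0$. Hence $\mc K$ is quasi-isometric to $\mc K_0$, and is hyperbolic. Attaching first the edges of the stars and then the arcs to $\mc K_0$, Proposition~\ref{prop:MW}(3) shows that $\mc K_0\cup\mc K$ is fine. So $\mc K$ is a $(\mc G,\mb P)$-graph, and it remains to prove that it has small hulls.

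\subsection{Geodesics}
Consider a geodesic of $\mc K$ whose endpoints lie in stars. It traverses a sequence of whole arcs, and before, between and after them it lies in the stars of hubs $x_0,\dots,x_n$. The $i$-th arc determines a tame geodesic $\tau_i$ from $x_{i-1}$ to $x_i$. We call $x_0,\dots,x_n$ an \emph{itinerary}.

\begin{lem}[Breakpoints]\label{lem:break}
For $0<i<n$, the path $\tau_i\tau_{i+1}$ is a geodesic of $\mc K_0$. Either its angle at $x_i$ exceeds $3\theta$, or both $\tau_i$ and $\tau_{i+1}$ have length at least $15\delta$.
\end{lem}
\begin{proof}
Let $s=|\tau_i|$ and $t=|\tau_{i+1}|$. The subpath from the start of the $i$-th arc to the end of the next has length at least $f(s)+f(t)-4$, and its endpoints are adjacent to $x_{i-1}$ and $x_{i+1}$. So $d(x_{i-1},x_{i+1})\ge f(s)+f(t)-6$. The values of $f$ are multiples of $7$. Hence for every chain of tame geodesics from $x_{i-1}$ to $x_{i+1}$, with lengths $t_1,\dots,t_k$, we have
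\begin{equation}\label{eq:opt}
f(t_1)+\dots+f(t_k)\ \ge\ f(s)+f(t).
\end{equation}

If $d_0(x_{i-1},x_{i+1})<s+t$, then a chain of single edges violates~\eqref{eq:opt}, because
\[ (s+t-1)(4T^3+1+T^2)<4T^3(s+t). \]
So $\tau_i\tau_{i+1}$ is a geodesic.

Suppose that its angle at $x_i$ is at most $3\theta$. Then all its nontrivial subpaths of length at most $T$ are tame. If $s+t\le T$, then $f(s+t)-f(s)-f(t)=7(2st-T^2)<0$, contradicting~\eqref{eq:opt}. If $s\le t-2$, then $f(s+1)+f(t-1)<f(s)+f(t)$, again a contradiction, and likewise if $t\le s-2$. So $s+t>T$ and $|s-t|\le1$, which gives $s,t\ge15\delta$.
\end{proof}

In the next lemma, $I$, $E_\mu$ and all geodesics are taken in $\mc K_0$.

\begin{lem}[Peaks]\label{lem:peak}
Let $Y$ be a nonempty set of hubs and let $h=d_0(\cdot,Y)$. Suppose that $x,z,y$ are consecutive in an itinerary and $h(z)\ge\max\{h(x),h(y)\}$. Then $z$ lies in $I(Y)$ or is an endpoint of an edge of $E_{2\delta}(I(Y))$. In particular $d_0(z,I(Y))\le2\delta$.
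\end{lem}
\begin{proof}
Let $\gamma$ be the geodesic from $x$ to $y$ through $z$ given by Lemma~\ref{lem:break}. Let $x',y'\in Y$ be nearest to $x,y$.

Suppose that the angle of $\gamma$ at $z$ exceeds $3\theta$. The function $h$ strictly decreases along $[x,x']$ and $[y,y']$, so these avoid $z$. If $[x',y']$ also avoided $z$, three applications of Lemma~\ref{lem:angle} would bound the angle by $3\theta$. So $z\in[x',y']\subset I(Y)$.

Otherwise $z$ is at least $15\delta$ from $x$ and from $y$. Let $p$ be a vertex of $\gamma$ within $2\delta+2$ of $z$. It is within $2\delta$ of a vertex $q$ of $[x,x']\cup[x',y']\cup[y',y]$, and $d_0(z,q)\le4\delta+2$. If $q\in[x,x']$, then
\[ h(z)\le h(x)-d_0(x,q)+4\delta+2\le h(x)-15\delta+8\delta+4<h(x), \]
which is false. Similarly $q\notin[y,y']$. So all such $p$ lie within $2\delta$ of $I(Y)$, and the edges of $\gamma$ at $z$ belong to $E_{2\delta}(I(Y))$.
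\end{proof}

\subsection{Convex subgraphs}
Call a set $C$ of hubs \emph{closed} if it contains every itinerary whose first and last terms lie in $C$. Let $\widetilde C$ be the subgraph of $\mc K$ spanned by $C$ and the arcs $A_\tau$ for which both endpoints of $\tau$ lie in $C$.

\begin{lem}\label{lem:closed}
If $C$ is closed, then $\widetilde C$ is convex.
\end{lem}
\begin{proof}
A geodesic between vertices of $\widetilde C$ either lies in one arc of $\widetilde C$, or becomes a geodesic with endpoints in stars after we delete initial and terminal subpaths lying in arcs of $\widetilde C$. Its itinerary then begins and ends in $C$, so it lies in $C$. Thus all its hubs and arcs lie in $\widetilde C$. Each port in its interior is an endpoint of one of those arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $Z$ be a nonempty set of vertices of $\mc K$. Form a set $Z^\flat$ of hubs by keeping the hubs of $Z$, replacing each port $(v,e)$ by the endpoints of $e$, and replacing each interior vertex of an arc $A_\tau$ by the endpoints of $\tau$. Then $Z^\flat$ is at uniformly bounded Hausdorff distance from $Z$. By Lemma~\ref{lem:closed}, $\hull(Z)\subset\widetilde C$ for every closed $C\supset Z^\flat$.

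\emph{Property \textup{(S1)}.} If $Z$ is $\sigma$-quasiconvex, then $Y=Z^\flat$ is $\rho$-quasiconvex in $\mc K_0$, with $\rho$ depending only on $\sigma$. Let $C$ be the set of hubs with $d_0(\cdot,Y)\le\rho+2\delta$. If an itinerary with ends in $C$ left $C$, its term farthest from $Y$ would contradict Lemma~\ref{lem:peak}. So $C$ is closed, and $\widetilde C$ lies within a distance of $Z$ that depends only on $\sigma$.

\emph{Descending neighbors.} Now let $\mc H$ be relatively quasiconvex and let $Z$ be $\mc H$-finite. Choose a core $\mc L\supset Z^\flat$ in $\mc K_0$, and put $h=d_0(\cdot,\mc L)$. For a set $B$ of hubs, let $B^{\downarrow}$ be the set of hubs $z$ for which there is a tame geodesic $\tau$ from some $x\in B$ to $z$ with $h(z)<h(x)$.

We claim that $B^\downarrow$ is $\mc H$-finite whenever $B$ is. Choose a core $\mc L'\supset\mc L\cup B$ in $\mc K_0$. With $x,z,\tau$ as above, let $z'\in\mc L$ be nearest to $z$. The geodesic $[z,z']$ avoids $x$, since $h<h(x)$ along it. By Lemma~\ref{lem:angle}, $\tau$ makes an angle at most $\theta$ with the first edge of $[x,z']$, which is an edge of the core $I(\mc L')$. By fineness there are finitely many $\mc H$-orbits of such $\tau$, as claimed.

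\emph{Property \textup{(S2)}.} Let $B_0$ consist of the vertices of $I(\mc L)$ and the endpoints of the edges of $E_{2\delta}(I(\mc L))$. It is $\mc H$-finite by Lemma~\ref{lem:enlarge}. Put $B_{j+1}=B_j^\downarrow$ and $C=\bigcup_jB_j$. The maximum of $h$ on $B_j$ strictly decreases with $j$, so $B_j$ is eventually empty. Hence $C$ is $\mc H$-finite, and $C^\downarrow\subset C$.

Consider an itinerary with ends in $C$. Starting at any term, pass to an adjacent term with larger $h$ for as long as possible. We stop at an end, or at a term that lies in $B_0$ by Lemma~\ref{lem:peak}. Retracing these steps and using $C^\downarrow\subset C$, we see that the starting term lies in $C$. So $C$ is closed.

Finally choose a core $\mc L''\supset C$ in $\mc K_0$. A tame geodesic with endpoints in $C$ begins with an edge of $I(\mc L'')$, so there are finitely many $\mc H$-orbits of them. Thus $\widetilde C$ is $\mc H$-finite, and so is its invariant subset $\hull(Z)$.
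\end{proof}

\begin{rem}
The proof of (S1) uses neither fineness nor the group. So every hyperbolic graph is quasi-isometric, equivariantly for its automorphism group, to a graph satisfying (S1).
\end{rem}

\section{Passing to a Coned-off Cayley Graph}\label{sec:cayley}

In this section we prove Theorem~\ref{thm:main}. We identify the free orbits of vertices of $\mc K$ with one another, choosing the identified points to be joined by long geodesics with small overlaps. Convex sets of $\mc K$ then give convex sets of the quotient after a bounded enlargement.

Until Subsection~\ref{sub:end}, assume that $\mc G$ is as in case~(3) of Proposition~\ref{prop:lox} and has no nontrivial finite normal subgroup. Let $\mc K$ be given by Theorem~\ref{thm:graph}.

\subsection{Projections to geodesics}
Fix an integer $r\ge1$ such that each side of a geodesic polygon in $\mc K$ with at most six sides lies within $r-1$ of the other sides, and such that for all vertices
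\begin{equation}\label{eq:four}
d(x,y)+d(u,v)\le\max\{d(x,u)+d(y,v),\ d(x,v)+d(y,u)\}+r.
\end{equation}
For a geodesic $w$ from $u$ to $v$, define
\[ t_w(x)=\tfrac12\big(d(x,u)-d(x,v)+|w|\big),\qquad d_w(x,y)=|t_w(x)-t_w(y)|, \]
and let $\diam_w(Y)$ be the diameter of $t_w(Y)$. The function $t_w$ is $1$-Lipschitz, takes values in $[0,|w|]$, and is the arclength parameter on $w$. Reversing $w$ does not change $d_w$.

\begin{lem}\label{lem:proj}
Every vertex $p\in w$ with $t_w(x)+r\le t_w(p)\le t_w(y)-r$ is within $r$ of every geodesic $[x,y]$. In particular, if $d_w(x,y)\ge2r+1$ then $[x,y]$ meets $N_r(w)$, and $N_r([x,y])$ contains a subpath of $w$ of length at least $d_w(x,y)-2r-2$.
\end{lem}
\begin{proof}
By the triangle inequality, $t_w\le t_w(x)$ on $[u,x]$ and $t_w\ge t_w(y)$ on $[y,v]$. So $p$ is at least $r$ from these two sides of the quadrilateral $u,x,y,v$.
\end{proof}

\subsection{Tunnels}
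Let $o_0,\dots,o_m$ represent the orbits of finite valence vertices of $\mc K$. Given $b_1,\dots,b_m\in\mc G$, choose a geodesic $w_i$ from $o_0$ to $b_io_i$. The paths $gw_i$, indexed by the pairs $(g,i)$, are called \emph{tunnels}. Tunnels are distinct when their indices are distinct. As usual in small cancellation theory over hyperbolic spaces (see~\cite{Hull}), we take the $b_i$ to be products of high powers of independent elements.

\begin{lem}[Small Overlaps]\label{lem:tunnels}
For arbitrarily large $\lambda$, one can choose $b_1,\dots,b_m$ so that every tunnel has length at least $100\lambda$, and $\diam_w(w')\le\lambda$ for any two distinct tunnels $w,w'$.
\end{lem}
\begin{proof}
Write $o=o_0$ and $n=500$. Take loxodromic elements $a_{i,k}$, for $1\le i\le m$ and $1\le k\le n$, as in Proposition~\ref{prop:lox}(3). Call the cosets $g\langle a_{i,k}\rangle$ \emph{axes}.

\emph{Distinct axes have bounded overlap.} We claim that for each $\mu$ there is $D(\mu)$ bounding the diameter of $N_\mu(\ell o)\cap N_\mu(\ell'o)$ for all distinct axes $\ell,\ell'$. We may assume $\ell=\langle a\rangle$ and $\ell'=g\langle a'\rangle$. The $\langle a\rangle$-translates of $[o,ao]$ form a core $\mc L_a$ for $\langle a\rangle$, and similarly for $a'$. For some $\mu'$ depending only on $\mu$, all but boundedly many edges of a geodesic between two points of the intersection lie in $E_{\mu'}(\mc L_a)\cap gE_{\mu'}(\mc L_{a'})$. By Lemma~\ref{lem:enlarge}, these two sets consist of boundedly many orbits of $\langle a\rangle$ and of $g\langle a'\rangle g^{-1}$ respectively. If the geodesic is long enough, two distinct edges lie in the same orbit for both groups. Since $\mc G$ acts freely on edges, the two groups intersect nontrivially, a contradiction.

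\emph{Choosing the elements.} Let $N$ be large. All constants below are independent of $N$. Choose a power $h_{i,k}$ of $a_{i,k}$ such that $d(o,h_{i,k}o)$ is within a constant of $N$. Put
\[ g_{i,k}=h_{i,1}\cdots h_{i,k},\qquad b_i=g_{i,n},\qquad \ell_{i,k}=g_{i,k}\langle a_{i,k}\rangle. \]
Consider the broken geodesic through $o,g_{i,1}o,\dots,g_{i,n}o$. Its $k$-th segment lies boundedly close to $\ell_{i,k}o$. By the claim, the Gromov products at its corners are bounded. So for large $N$ the corners lie, in order, boundedly close to $w_i$. This is clear in a tree, and follows in $\mc K$ by approximating the $n+2$ points involved by a tree~\cite[Ch.~2]{GH}. Hence there are constants $c,\mu$ such that $w_i$ is a concatenation of $n$ \emph{pieces}, the $k$-th of which has length within $c$ of $N$ and lies in $N_\mu(\ell_{i,k}o)$. Put $\lambda=4N$. Then $|w_i|\ge100\lambda$ for large $N$.

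\emph{Overlaps of tunnels.} Suppose that $\diam_{w_i}(gw_j)>\lambda$. By Lemma~\ref{lem:proj}, $N_r(gw_j)$ contains a subpath of $w_i$ of length at least $4N-2r-2$. So it contains two consecutive pieces, say the $k$-th and the next. The $k$-th piece is covered by the $n$ sets $N_{r+\mu}(g\ell_{j,k'}o)$. One of these contains at least $(N-c)/n$ of its vertices. For large $N$ those vertices form a set of diameter greater than $D(r+\mu)$, so $g\ell_{j,k'}=\ell_{i,k}$. This forces $(j,k')=(i,k)$, and $g$ stabilizes $\ell_{i,k}$. Likewise $g$ stabilizes $\ell_{i,k+1}=g_{i,k}\langle a_{i,k+1}\rangle$. Thus $g_{i,k}^{-1}gg_{i,k}\in\langle a_{i,k}\rangle\cap\langle a_{i,k+1}\rangle=1$, and $(g,j)=(1,i)$.
\end{proof}

Let $\sigma_1$ be the constant that (S1) provides in $\mc K$ for $2r$-quasiconvex sets. Fix tunnels as in Lemma~\ref{lem:tunnels} with $\lambda\ge\max\{10r,\sigma_1\}$. The next lemma is a form of Behrstock's inequality~\cite{Beh}.

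\begin{lem}\label{lem:behr}
Let $w,w'$ be distinct tunnels, $u\in w$ and $u'\in w'$. For every vertex $x$ we have $\min\{d_{w'}(x,u),\,d_w(x,u')\}\le2\lambda$.
\end{lem}
\begin{proof}
Let $p$ be the first vertex of $[x,u]$ in $N_r(w\cup w')$. Lemma~\ref{lem:proj}, applied to the part of this geodesic before $p$, shows that $d_w(x,p)$ and $d_{w'}(x,p)$ are at most $2r+2$. If $p\in N_r(w)$, then $d_{w'}(x,u)\le(2r+2)+r+\lambda\le2\lambda$. If $p\in N_r(w')$, then $d_w(x,u')\le2\lambda$ in the same way.
\end{proof}

\subsection{Collapsing the tunnels}
Let $\mc X$ be the simplicial graph obtained from $\mc K$ by identifying the two endpoints of each tunnel, and let $\pi$ be the quotient map on vertices. Its fibers are the cone-vertices and the sets
\[ \{go_0,\ gb_1o_1,\ \dots,\ gb_mo_m\},\qquad g\in\mc G. \]
They have bounded size and diameter, so $\pi$ is an equivariant quasi-isometry.

\begin{lem}\label{lem:iscayley}
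The graph $\mc X$ is a coned-off Cayley graph of $\mc G$ with respect to conjugates of the members of $\mb P$.
\end{lem}
\begin{proof}
Identify $\pi(go_0)$ with $g$, and let $S$ be the finite set of elements of $\mc G$ adjacent to $1$. The neighbors of the cone-vertex $c$ with stabilizer $\mc P\in\mb P$ form one $\mc P$-orbit $\mc Pg\subset\mc G$. So $g^{-1}c$ has stabilizer $g^{-1}\mc Pg$, and its neighbors are exactly the elements of this subgroup. Since $\mc X$ is connected, $S$ is a relative generating set for these conjugates.
\end{proof}

A \emph{route} from $x$ to $y$ in $\mc K$ is a concatenation $p_0v_1p_1\cdots v_kp_k$, where the $p_j$ are paths, possibly trivial, and the $v_j$ are distinct tunnels traversed in either direction. Its \emph{cost} is $\sum|p_j|$. The route is \emph{minimal} if its cost equals $d_{\mc X}(\pi x,\pi y)$, which is a lower bound for the cost of any route. Subroutes of minimal routes are minimal, and the $p_j$ in a minimal route are geodesics. Every geodesic from $\pi x$ to $\pi y$ lifts to a minimal route from $x$ to $y$: lift its edges, and connect within each fiber by at most two tunnels.

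\begin{lem}[Tunnels in Minimal Routes]\label{lem:route}
If a minimal route from $x$ to $y$ uses the tunnel $w$, then $d_w(x,y)\ge45\lambda$.
\end{lem}
\begin{proof}
We induct on the number $k$ of tunnels. Let $w=v_j$ be traversed from $u$ to $v$. Let $x_1$ be the start of $p_{j-1}$ and $y_1$ the end of $p_j$. Minimality gives $d(x_1,u)+d(y_1,v)\le d(x_1,y_1)$. Since $|w|>r$, inequality~\eqref{eq:four} for $x_1,y_1,u,v$ must hold with the second term of the maximum. Thus
\[ d(x_1,v)+d(y_1,u)\ge d(x_1,u)+d(y_1,v)+|w|-r, \]
and so $d_w(x_1,y_1)\ge(|w|-r)/2\ge49\lambda$.

If $j=1$, then $x_1=x$. Otherwise $x_1\in v_{j-1}$, and the subroute from $x$ to $u$ uses $v_{j-1}$ and has fewer than $k$ tunnels. By induction $d_{v_{j-1}}(x,u)\ge45\lambda$, so Lemma~\ref{lem:behr} gives $d_w(x,x_1)\le2\lambda$. Symmetrically $d_w(y,y_1)\le2\lambda$, and the result follows.
\end{proof}

\begin{prop}\label{prop:X}
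The graph $\mc X$ has small hulls.
\end{prop}
\begin{proof}
Let $Z$ be a nonempty set of vertices of $\mc X$. Working in $\mc K$, let $Y=\hull(\pi^{-1}Z)$, let $\mc W$ be the set of tunnels $w$ with $\diam_w(Y)\ge20\lambda$, and put
\[ Y'=Y\cup\bigcup_{w\in\mc W}w,\qquad C=\hull(Y'). \]

\emph{The set $C$ is close to $Y'$.} By Lemma~\ref{lem:proj} and the convexity of $Y$, each $w\in\mc W$ meets $N_r(Y)$. So any two vertices of $Y'$ are joined by a chain of at most five geodesics in $N_r(Y')$. Hence $Y'$ is $2r$-quasiconvex, and $C\subset N_{\sigma_1}(Y')$.

\emph{The set $\pi(C)$ is convex.} Let $w\notin\mc W$ be a tunnel. For $w'\in\mc W$, the set $t_w(w')$ has diameter at most $\lambda$ and comes within $r$ of $t_w(Y)$. Therefore
\[ \diam_w(C)\le20\lambda+2(\lambda+r+\sigma_1)<45\lambda. \]
By Lemma~\ref{lem:route}, a minimal route between vertices of $C$ uses only tunnels of $\mc W$, and these lie in $C$. Its remaining parts are geodesics with endpoints in $C$, so they lie in $C$ too. Since geodesics of $\mc X$ lift to minimal routes, $\pi(C)$ is convex. Thus $\hull(Z)\subset\pi(C)$.

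\emph{Property \textup{(S1)}.} If $Z$ is $\sigma$-quasiconvex, then $\pi^{-1}Z$ is quasiconvex with a constant depending only on $\sigma$. By (S1) in $\mc K$, the set $Y$ lies within a distance of $\pi^{-1}Z$ depending only on $\sigma$. Finally, $C$ lies within $\sigma_1+r+\max_i|w_i|$ of $Y$.

\emph{Property \textup{(S2)}.} Let $\mc H$ be relatively quasiconvex and let $Z$ be $\mc H$-finite. By (S2) in $\mc K$ and Lemma~\ref{lem:enlarge}(3), $Y$ is a core for $\mc H$. By Lemma~\ref{lem:proj}, each $w\in\mc W$ has a subpath of length at least $2r+3$ in $N_r(Y)$. So it contains an edge of the $\mc H$-finite set $E_r(Y)$. Each edge lies on finitely many tunnels, because $\mc G$ acts freely on edges. Hence $\mc W$ and $Y'$ are $\mc H$-finite. By (S2) in $\mc K$ again, so is $C$, and therefore so is $\hull(Z)$.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:end}
We now drop the extra assumptions on $\mc G$.

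\begin{lem}[Finite Normal Subgroups]\label{lem:finite}
Let $\mc F$ be a finite normal subgroup of $\mc G$. Then $\mc F$ lies in every member of $\mb P$, and $\overline{\mc G}=\mc G/\mc F$ is hyperbolic relative to the image $\overline{\mb P}$. If $(\overline{\mc G},\overline{\mb P})$ has a coned-off Cayley graph with small hulls, then so does $(\mc G,\mb P)$.
\end{lem}
\begin{proof}
A finite index subgroup of $\mc P\in\mb P$ centralizes $\mc F$. By Proposition~\ref{prop:MW}(4), $\mc F$ fixes the vertex stabilized by $\mc P$, so $\mc F<\mc P$.

Let $\overline S$ be any finite relative generating set for $(\overline{\mc G},\overline{\mb P})$, with coned-off Cayley graph $\overline\Gamma$. Let $S$ consist of the nontrivial elements in the preimage of $\overline S\cup\{1\}$, and let $\Gamma=\gps$. The fibers of $\Gamma\to\overline\Gamma$ are finite cliques. Vertices in different fibers are adjacent exactly when their images are. So any section embeds $\overline\Gamma$ isometrically in $\Gamma$, and $\overline\Gamma$ is fine and hyperbolic.

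Moreover, geodesics between different fibers project to geodesics, so preimages of convex sets are convex. The projection is a quasi-isometry that sends cores to cores, and the preimage of a set that is finite modulo the image of $\mc H$ is $\mc H$-finite. Hence (S1) and (S2) pass from $\overline\Gamma$ to $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Finding a coned-off Cayley graph with small hulls.} A $(\mc G,\mb P)$-graph that is a tree has small hulls, by the equality $\hull(Y)=I(Y)$ and Lemma~\ref{lem:enlarge}. We go through the cases of Proposition~\ref{prop:lox}. If $\mb P=\{\mc G\}$, then $S=\emptyset$ gives a tree. If $\mb P=\emptyset$ and $\mc G$ is finite or virtually cyclic, its quotient by some finite normal subgroup is trivial, infinite cyclic or infinite dihedral. That quotient has a tree as a Cayley graph, and Lemma~\ref{lem:finite} applies. In case~(3), we factor out the maximal finite normal subgroup, apply Lemma~\ref{lem:iscayley} and Proposition~\ref{prop:X} to the quotient, and lift by Lemma~\ref{lem:finite}.

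\emph{Deducing the statement.} Property (S2) and Lemma~\ref{lem:enlarge}(3) give (a)$\Rightarrow$(c), and (c)$\Rightarrow$(b) is clear. A convex subgraph is connected and isometrically embedded, so (b)$\Rightarrow$(a). In a $\delta$-hyperbolic graph every set $I(Y)$ is $2\delta$-quasiconvex, so part~(2) follows from (S1).
\end{proof}

\section{Prescribed Peripheral Subgroups}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. We use only one consequence of convexity: a convex set contains every common neighbor of two of its vertices that are distinct and non-adjacent. If $S$ contains many short peripheral elements, this rule makes a finite set spread along a peripheral subgroup. If it does not, the rule makes a finite set spread through the cone-vertices.

\subsection{Convex hulls in the plane}
The second half of the next proof is the standard growth argument for bootstrap percolation without stable directions; see~\cite{BSU}.

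\begin{lem}\label{lem:plane}
Let $S'\subset\Z^2\setminus\{0\}$ be finite and symmetric, and suppose it contains all nonzero vectors of $[-3,3]^2$. There is a finite set $Z\subset\Z^2$ such that, in the Cayley graph for $S'$, the only set containing $Z$ and closed under the rule above is $\Z^2$.
\end{lem}
\begin{proof}
Let $\psi$ be a nonzero linear functional, and let $S^+=\{s\in S':\psi(s)>0\}$. We claim that $S^+$ contains two distinct non-adjacent elements. Suppose not. Let $t\in S^+$ minimize $\psi$, and scale so that $\psi(t)=1$. If $s\in S^+$ and $\psi(s)>1$, then $s-t\in S^+$. So $\psi$ takes integer values on $S^+$, and every element of $S^+$ with $\psi\ge2$ is congruent modulo $\Z t$ to an element of $S^+$ with $\psi=2$.

If there were two such elements $s\ne s'$ with $\psi=2$, the nonempty finite set $S^+\cap\psi^{-1}(1)$ would be invariant under $x\mapsto s-x$ and $x\mapsto s'-x$, and hence under translation by $s-s'$. So there is at most one, and the elements of $S^+$ with $\psi\ge2$ are collinear. But there are perpendicular unit vectors $e,e'\in\Z^2$ with $\psi(e)>0$ and $\psi(e')\ge0$. Then $2e$, $3e$ and $2e+e'$ are non-collinear elements of $S^+$ with $\psi\ge2$. This proves the claim.

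By compactness there is $\epsilon>0$ such that for every real unit vector $u$ there are distinct non-adjacent $s,s'\in S'$ with $u\cdot s\ge\epsilon$ and $u\cdot s'\ge\epsilon$. Taking $u=v/\|v\|$, we see that every $v\in\Z^2$ of large enough Euclidean norm has two non-adjacent neighbors $v-s$ and $v-s'$ of smaller norm. By induction on $\|v\|^2$, a large ball will do for $Z$.
\end{proof}

\subsection{The group}
For $1\le i\le4$, let $\mc A_i$ be a copy of $\Z^2$ and let $B_i=\{1,2,3,4\}^2\subset\mc A_i$. Put
\[ \mc G=\mc A_1*\mc A_2*\mc A_3*\mc A_4*\langle z\rangle, \]
with $z$ of infinite order. For $1\le j\le4$, let $W_j$ be the union of the two sets $B_i$ with $i-j$ odd. Choose pairwise distinct powers of three $n(j,w)$, for $1\le j\le4$ and $w\in W_j$, and let $N$ be the largest. Define
\[ \mc P_j=\big\langle\, \mc A_j,\ z^{n(j,w)}w\ :\ w\in W_j\,\big\rangle,\qquad \mb P=\{\mc P_1,\mc P_2,\mc P_3,\mc P_4\}. \]

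\begin{lem}\label{lem:example}
The group $\mc G$ is hyperbolic relative to $\mb P$, and all its finitely generated subgroups are relatively quasiconvex.
\end{lem}
\begin{proof}
The coned-off Cayley graph for $\{\mc A_i\}$ and $\{z^{\pm1}\}$ is a tree. So $\mc G$ is hyperbolic relative to $\{\mc A_i\}$, and finitely generated subgroups are quasiconvex relative to $\{\mc A_i\}$. We use the following result of Yang~\cite[Thms~1.1 and~1.3]{Yang}: if the peripheral subgroups of a countable group are enlarged to a malnormal collection of relatively quasiconvex subgroups, then the group is hyperbolic relative to the new collection, and relatively quasiconvex subgroups remain so. It therefore suffices to show that $\mb P$ is malnormal. We follow Stallings' method~\cite{Sta}.

Realize $\mc G$ as the fundamental group of a wedge of four tori and a circle. Build a space $Y_j$ from a path with vertices $0,1,\dots,N$ whose edges are labelled $z$. Attach the $j$-th torus at $0$. For each $i$ with $i-j$ odd, attach the plane covering the $i$-th torus, gluing its origin to $0$ and its point $-w$ to $n(j,w)$ for every $w\in B_i$. Call $0$ and the $n(j,w)$ the \emph{marked} vertices. The covering space corresponding to $\mc P_j$ is obtained from $Y_j$ by attaching simply connected branches at vertices. So malnormality says that a nontrivial cyclically reduced element has a closed lift at no more than one vertex of $Y_1\sqcup\dots\sqcup Y_4$.

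A nontrivial element of $\mc A_i$ has a closed lift only at $0\in Y_i$, and a nontrivial power of $z$ has none. Consider a closed lift of an element with at least two syllables. It passes from one syllable to the next only at marked vertices. If no syllable were a power of $z$, it would do so only at $0$, and some syllable would be a closed path in a plane. That is impossible. So some syllable $z^k$ runs between two marked vertices. By the uniqueness of expansions in base three with digits $0,\pm1$, the exponent $k$ determines $j$ and these two vertices. Hence it determines the lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $S$ be any finite relative generating set, and work in $\gps$. We first find a finite set $Z\subset\mc G$ such that $\hull(Z)\cap\mc G$ has infinite image in the abelianization of $\mc G$.

\emph{Some $B_i$ is a clique.} Then $S'=S\cap\mc A_i$ satisfies the hypothesis of Lemma~\ref{lem:plane}, which gives a finite $Z$ with $\mc A_i\subset\hull(Z)$.

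\emph{No $B_i$ is a clique.} Let $Z$ be the union of the sets $z^kB_i$ for $0\le k\le N$ and $1\le i\le4$. We show by induction that $z^kB_i\subset\hull(Z)$ for all $k\ge0$ and all $i$. Whenever $z^kB_j\subset\hull(Z)$, the cone-vertex of $z^k\mc P_j$ is a common neighbor of two non-adjacent vertices of $z^kB_j$, so it lies in $\hull(Z)$. Now let $k>N$ and $w\in B_i$. For each of the two $j$ with $i-j$ odd, the element $z^kw$ lies in the coset $z^{k-n(j,w)}\mc P_j$, whose cone-vertex is in $\hull(Z)$ by induction. Cone-vertices are never adjacent, so $z^kw\in\hull(Z)$.

\emph{The subgroup.} The groups $\mc P_1,\mc P_2$ are nonabelian and torsion-free, so they contain commutators $c_1,c_2$ of infinite order. Let
\[ \mc H=\langle\, gc_1g^{-1},\ gc_2g^{-1}\ :\ g\in Z\,\rangle. \]
It is relatively quasiconvex by Lemma~\ref{lem:example}. Let $C$ be a nonempty convex $\mc H$-invariant subgraph. For $g\in Z$, Corollary~\ref{cor:through} shows that $C$ contains the cone-vertices of $g\mc P_1$ and $g\mc P_2$. So it contains their common neighbor $g$. Hence $C\supset\hull(Z)$, and $C\cap\mc G$ has infinite image in the abelianization. Since $\mc H$ has trivial image there, it has infinitely many orbits of vertices in $C$.
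\end{proof}

\end{document}
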